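\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Dirac equation with many cosmic strings]{Sharp global Strichartz estimates for the Dirac equation in spacetimes with many cosmic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

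\begin{abstract}
We consider the massless Dirac equation transverse to a family of parallel cosmic strings, whose mass distribution is a positive measure with no regularity. Assume that this measure is the sum of a radial one, with deficit angle less than $2\pi$, and an arbitrary one of small mass. We prove global in time, scale invariant Strichartz estimates for $3/p+1/q\le1/2$, endpoints included, uniformly in the number and the positions of the strings. This range is smaller than the Euclidean one, and we show that it is the exact range for a generic distribution. On bounded time intervals the estimates hold with no smallness or symmetry assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A straight \emph{cosmic string} leaves spacetime flat, except for a conical singularity in each plane orthogonal to it. Parallel strings exert no force on one another. Any number of them can thus remain at rest, and their mass can also be spread into thick strings or sheets \cite{DJH,Gott,Let}. The resulting spacetimes have the metric
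\[ ds^2=dt^2-dx_3^2-g, \]
where $g$ is a metric on the plane whose curvature is a positive measure $\omega$, equal to $8\pi G$ times the mass distribution. The plane opens into a cone at infinity when $\omega(\R^2)<2\pi$.

D'Ancona, Yin and Zhang \cite{DYZ} studied how such a defect affects the dispersion of massless Dirac fields independent of $x_3$. They treated one thin string, for which the variables separate. Here we take up the same question for general measures. A new effect appears: an arbitrarily small amount of mass can act as a waveguide, and the Euclidean estimates are lost. A smaller range of Strichartz estimates survives globally in time, and we determine it exactly.

\subsection{Dirac operator on a distribution of strings}
Let $\omega\ge0$ be a measure on $\R^2$ with $\omega(\R^2)<2\pi$, and let $c\in\R$. Set
\begin{equation}\label{metric}
\phi(x)=c-\frac1{2\pi}\int\log\frac{|x-y|}{1+|y|}\,d\omega(y),\quad n=e^\phi,\quad g=n^2|dx|^2,\quad dA=n^2dx.
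\end{equation}
The constant $c$ only fixes the unit of length. One thin string with cone angle $2\pi\sigma$ corresponds to $\omega=2\pi(1-\sigma)\delta_0$. In the frame $n^{-1}\partial_1,n^{-1}\partial_2$ the Dirac operator is
\begin{equation}\label{dirac}
\D=n^{-3/2}D_0\,n^{1/2},\qquad D_0=-i\begin{pmatrix}0&\partial_-\\ \partial_+&0\end{pmatrix},\qquad \partial_\pm=\partial_1\pm i\partial_2 .
\end{equation}
It is essentially self-adjoint on $n^{-1/2}C_c^\infty(\R^2)^2\subset L^2(dA)^2$, and it is the limit of the Dirac operators of smooth strings (Proposition \ref{sa}).

\subsection{Results}
All norms $\|\cdot\|_q$ and $L^q$ refer to $dA$. Fix $\varphi\in C_c^\infty(0,\infty)$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\lambda)=1$ for $\lambda>0$. Our assumption is
\begin{equation}\label{class}
\omega=\omega_0+\omega',\quad \omega_0,\omega'\ge0,\quad \omega_0\text{ radial},\quad \omega_0(\R^2)\le2\pi(1-\sigma),\quad \omega'(\R^2)\le\epsilon .
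\end{equation}
Thus $\omega_0$ is a string of any profile, possibly absent. The measure $\omega'$ may have infinitely many atoms, a singular continuous part and unbounded support.

\begin{theorem}[Global Strichartz estimates]\label{main}
For every $\sigma\in(0,1]$ there is $\epsilon>0$ with the following property. Assume \eqref{class}, and let $p,q\in[2,\infty]$ satisfy
\begin{equation}\label{range}
\frac3p+\frac1q\le\frac12 .
\end{equation}
Then, with $s=1-\frac1p-\frac2q$,
\begin{equation}\label{stri}
\|e^{-it\D}\varphi(|\D|/\lambda)f\|_{L^p(\R;L^q)}\le C\lambda^s\|f\|_2\qquad\text{for all }\lambda>0,
\end{equation}
where $C$ depends only on $\sigma$ and $\varphi$. If $q<\infty$, we also have
\begin{equation}\label{stri2}
\|e^{-it\D}f\|_{L^p(\R;L^q)}\le C_{\sigma,q}\,\||\D|^sf\|_2 .
\end{equation}
\end{theorem}

The Euclidean condition is $2/p+1/q\le1/2$. The loss of the remaining pairs is not an artifact of the proof.

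\begin{theorem}[Sharpness]\label{sharp}
Fix $\sigma$ and $\omega_0$ as in \eqref{class}, and let $\epsilon>0$ be as in Theorem \ref{main}, or smaller. Give the measures $\omega'\ge0$ of mass at most $\epsilon$ the total variation distance. For a residual set of $\omega'$, estimate \eqref{stri} holds for a pair $p,q\in[2,\infty]$ if and only if \eqref{range} is satisfied.
\end{theorem}

The proof of Theorem \ref{main} also gives a Stein--Tomas estimate.

\begin{theorem}[Spectral measure]\label{spec}
Under the assumptions of Theorem \ref{main}, the spectrum of $\D$ is purely absolutely continuous, and
\[ \|\mathbf 1_{[\lambda,\lambda+\delta]}(|\D|)\|_{L^2\to L^q}\le C_\sigma\,\delta^{\frac12}\lambda^{\frac12-\frac2q},\qquad 0<\delta\le\lambda,\quad 8\le q\le\infty. \]
\end{theorem}

Assumption \eqref{class} is needed only for large times.

\begin{corollary}\label{local}
Let $\omega\ge0$ be any measure with $\omega(\R^2)<2\pi$. In the range \eqref{range}, estimate \eqref{stri} holds with $\R$ replaced by $[0,1]$ and with a constant depending on $g$.
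\end{corollary}

\begin{remark}
The exponents can be understood as follows. A wave with angular width $\vartheta$ is refocused by an amount $\vartheta$ of curvature, so a finite mass can refocus it about $1/\vartheta$ times. This turns $2/p$ into $3/p$. By Theorem \ref{sharp} and \cite{KT}, the Euclidean $|t|^{-1/2}$ dispersive estimate fails for generic $\omega'$. We do not know whether the global estimates hold for every $\omega$ of mass less than $2\pi$.
\end{remark}

\subsection{The relation to previous results}
The spinors in \cite{DYZ} are periodic in the polar frame, which amounts to adding a half-integer Aharonov--Bohm flux to \eqref{dirac}. That flux produces the family of self-adjoint extensions and the restriction $q<4$ found there; see also \cite{CDYZ1,CDYZ2}. We use the spin structure that extends across the strings, so our theorems do not contain those of \cite{DYZ}.

Global estimates for the Dirac flow on smooth symmetric or asymptotically flat manifolds are proved in \cite{BCSZ,CSM}, and the wave equation on one flat cone is treated in \cite{BFM}. For the Schr\"odinger equation, finitely many corners or solenoids are handled in \cite{BMW,YZ} by gluing one-pole estimates, with constants that depend on the configuration. The global theory of \cite{MT} requires pointwise bounds on two derivatives of the metric, whereas \eqref{metric} need not even be bounded. We know of no earlier global Strichartz estimate for the Dirac flow with more than one string.

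The exponents of our theorems occur in the local theory of scalar equations. They appear for surfaces with boundary in \cite{BSS,SS}, and for spectral clusters of Lipschitz metrics in \cite{KST}, with a logarithmic loss at $q=8$. Our waveguide adapts the Lipschitz examples of \cite{ST} to nonnegative curvature and small total mass.

We use no parametrix. The connection of a string is an average over the rays issuing from it, so its effect is controlled by the momentum flux through segments. We bound this flux with multipliers of Morawetz type, as in \cite{PeV}. A div--curl lemma then gives a bilinear estimate. This idea comes from interaction Morawetz estimates \cite{CGT,PlV} and compensated integrability \cite{Se,WZ}. The $L^6_tL^\infty_x$ bound follows by applying a first variation argument, in the spirit of \cite{All}, to the wave fronts.

In Section \ref{s2} we define the operator and reduce to smooth metrics. Section \ref{s3} introduces the stress tensor, and Section \ref{s4} bounds its flux. The bilinear estimates are proved in Section \ref{s5}, and the Strichartz estimates and their sharpness in Section \ref{s6}.

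\section{Self-adjointness and approximation}\label{s2}

We assume $\omega(\R^2)\le2\pi(1-\sigma/2)$, and implicit constants depend only on $\sigma$. We write $D(z,r)$, $\partial$, $\Delta_0$ for Euclidean discs, gradient and Laplacian, and $\nabla$, $\Delta$ for the operators of $g$. Translating or dilating $\omega$ gives an isometric surface, after a change of $c$.

Let $\log n_r(z)$ be the mean of $\phi$ on the circle $\partial D(z,r)$. It is obtained from \eqref{metric} by replacing $|z-y|$ with $\max(r,|z-y|)$. The quantity $S(z,r)=r\,n_r(z)$ measures the size of $D(z,r)$ in the metric $g$. Define $\ell(z)$ by $S(z,\ell(z))=1$.

\begin{lemma}\label{geo}
Let $p_0=2+\sigma/2$.
\begin{enumerate}
\item For $t\ge1$ we have $t^{\sigma/2}S(z,r)\le S(z,tr)\le tS(z,r)$.
\item If $|x-z|\ls r$, then $n(x)\ge n_r(x)\sim n_r(z)$.
\item $\int_{D(z,r)}n^{p_0}dx\ls r^2n_r(z)^{p_0}$.
\item Suppose $\omega$ is smooth, $\chi$ is supported in $D(z,r)$ and $|\partial^j\chi|\ls r^{-j}$ for $j\le2$. Then $\int|\Delta_0(\chi/n)|\,dx\ls1/n_r(z)$.
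\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $r\partial_r\log S=1-\omega(D(z,r))/2\pi$, and (2) from the definition. For $x\in D(z,r)$, Jensen's inequality bounds $(n(x)/n_r(z))^{p_0}$ by a constant times the $\omega$-average of $\max(1,r/|x-y|)^b$, where $b=p_0\,\omega(\R^2)/2\pi\le2-\sigma/2$. This gives (3).

For (4), note that $\Delta_0n^{-1}=n^{-1}(|\partial\phi|^2+\omega)\ge0$ and that $n^{-1}\ls1/n_r(z)$ on $D(z,2r)$. Testing with a cutoff gives $\int_{D(z,r)}\Delta_0n^{-1}dx\ls1/n_r(z)$. The cross term is handled by $\int_{D(z,r)}|\partial\phi|\,dx\ls r$.
\end{proof}

In particular $D(z,r)$ has $g$-area comparable to $S(z,r)^2$. Moreover $\ell(x)\sim\ell(z)$ when $|x-z|\ls\ell(z)$, and
\begin{equation}\label{nl}
n(x)\,(\ell(z)+|x-z|)\gtrsim1\qquad\text{for all }x,z.
\end{equation}

\begin{proposition}\label{sa}
The operator $\D$ is essentially self-adjoint on $n^{-1/2}C_c^\infty$. If potentials $\phi_k$ as above converge to $\phi$ in $L^1_{loc}$, then $n_k\D_kn_k^{-1}\to n\D n^{-1}$ in the strong resolvent sense on $L^2(dx)^2$.
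\end{proposition}

\begin{proof}
In terms of $\psi=n^{1/2}u$, the operator is $n^{-1}D_0$ on $L^2(n\,dx)$. The domain of its adjoint consists of those $\psi$ with $D_0\psi\in L^2(n^{-1}dx)$. Cutoffs $\chi(x/R)$ converge to the identity on this domain, since $n^{-1}|\partial(\chi(x/R))|\ls1/S(0,R)\to0$. By Lemma \ref{geo}, $n$ and $n^{-1}$ are $A_2$ weights, so mollifiers converge in both weighted spaces. Hence $C_c^\infty$ is a core.

Lemma \ref{geo} also gives $n_k^{\pm1}\to n^{\pm1}$ in $L^1_{loc}$. For $\psi\in C_c^\infty$ we therefore have $n_k^{1/2}\psi\to n^{1/2}\psi$ and $n_k^{-1/2}D_0\psi\to n^{-1/2}D_0\psi$ in $L^2(dx)$. Convergence of the graphs on a core implies strong resolvent convergence.
\end{proof}

Let $m$ be bounded and continuous. By Proposition \ref{sa} and Fatou's lemma, any bound from $L^2$ to $L^p_tL^q_x$ for $e^{-it\D_k}m(\D_k)$, or from $L^2$ to $L^q$ for $m(\D_k)$, passes to the limit. Radial truncation and radial mollification preserve \eqref{class}. Hence, until the end of Section \ref{s61}, \emph{we assume that $\omega_0$ and $\omega'$ are smooth and compactly supported}.

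The surface is then complete, its curvature $K=\omega/n^2$ is nonnegative, and its end is asymptotic to a cone of angle at least $\pi\sigma$. By the Bishop--Gromov theorem, geodesic balls of radius $r$ have area comparable to $r^2$. The Lichnerowicz formula $\D^2=\nabla^*\nabla+K/2$, Kato's inequality \cite{HSU} and the Li--Yau bound \cite{LY} give
\[ |e^{-t\D^2}(x,y)|\ls t^{-1}e^{-d_g(x,y)^2/5t}. \]
Consequently
\begin{equation}\label{bern}
\|\nabla v\|_2\le\|\D v\|_2,\qquad \|v\|_\infty\ls\lambda\|v\|_2+\lambda^{-1}\|\D^2v\|_2\quad(\lambda>0).
\end{equation}
In particular $\|m(\D/\lambda)\|_{L^2\to L^\infty}\ls\lambda$ for $m\in C_c(\R)$. This bound passes to the limit, and it shows that $\ker\D=\{0\}$ for rough $\omega$ too. Gaussian upper bounds on a doubling space imply the Mikhlin multiplier theorem \cite{DOS}. Thus, uniformly in $\omega$,
\begin{equation}\label{LP}
\|f\|_q\ls_q\Big\|\Big(\sum_j|\varphi(2^{-j}|\D|)f|^2\Big)^{1/2}\Big\|_q,\qquad 2\le q<\infty .
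\end{equation}

\section{The stress tensor of a quasimode}\label{s3}

\subsection{Algebraic identities}
Write $\theta_z=\arg(x-z)$. The connection form of our frame is
\begin{equation}\label{conn}
a=-\partial_2\phi\,dx_1+\partial_1\phi\,dx_2=-\frac1{2\pi}\int d\theta_z\;d\omega(z),\qquad da=-K\,dA .
\end{equation}
On quantities of spin $m$ we have $\nabla=d+ima$, and we put $\nabla_\pm=\nabla_1\pm i\nabla_2$. The components $u_1,u_2$ of a spinor have spins $-\frac12,\frac12$, and $\D u=(-i\nabla_-u_2,-i\nabla_+u_1)$.

For a spinor $u$ define
\[ \bu=(u_1,\bar u_2),\qquad \tilde u=(iu_2,-i\bar u_1),\qquad \rho=|u|^2,\qquad w=\D u . \]
Both entries of $\bu$ have spin $-\frac12$, and $\nabla_+\bu=\tilde w$. With $\langle\xi,\eta\rangle=\xi_1\bar\eta_1+\xi_2\bar\eta_2$, set
\begin{align*}
\beta_\pm&=\langle\nabla_\pm\bu,\tilde u\rangle=-i\det(\nabla_\pm\bu,\bu),\\
\N(u,v)&=\nabla_-\bu\otimes\nabla_+\bv-\nabla_+\bu\otimes\nabla_-\bv .
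\end{align*}
Note that $\beta_+=\langle\bu,\bw\rangle$. The matrix $\N$ is the null form that we shall estimate. For $Y=\re\langle\nabla u,w\rangle$ we have
\begin{gather}
\nabla_-\beta_+-\nabla_+\beta_-=2i\,\N_{12}(u,u)=4(Y_1-iY_2),\label{cod}\\
\Delta\rho=|\nabla_-\bu|^2+|w|^2-2\re\langle\D w,u\rangle+K\rho .\label{gauss}
\end{gather}
In \eqref{cod}, the commutator $[\nabla_-,\nabla_+]\bu$ is a multiple of $\bu$ and drops out of the determinant. Both $i\N_{12}$ and $2(Y_1-iY_2)$ equal $\bar w_1\nabla_-u_1+w_2\nabla_-\bar u_2$. Identity \eqref{gauss} is the Lichnerowicz formula together with $2|\nabla u|^2=|\nabla_-\bu|^2+|w|^2$. These are forms of the Codazzi and Gauss equations in the spinor representation of surfaces \cite{Fr}.

A real symmetric tensor $T$ is determined by $\tr T$ and $T_{--}=T_{11}-T_{22}-2iT_{12}$. Its eigenvalues are $\frac12(\tr T\pm|T_{--}|)$, and
\begin{equation}\label{div}
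2\big((\dv T)_1-i(\dv T)_2\big)=\nabla_+T_{--}+\nabla_-\tr T .
\end{equation}

\subsection{Quasimodes}
Let $\lambda\in[1,2]$ and $0<\delta\le1$. We call $u\in C_c^\infty$ a \emph{quasimode} of energy $\lambda$ and width $\delta$ if, with $F=(\D-\lambda)u$,
\[ \|\D^ju\|_2\ls\delta^{-1/2},\qquad\|\D^jF\|_2\ls\delta^{1/2}\qquad(j\le j_0), \]
where $j_0=j_0(\sigma)$ is large. Since $C_c^\infty$ is a core for every power of $\D$ \cite{Ch}, any $u$ with spectrum in $[\lambda,\lambda+\delta]$ and $\|u\|_2\le\delta^{-1/2}$ is a limit of quasimodes in the graph norm. The norm bounds proved below extend to such $u$ by Fatou's lemma.

The \emph{stress tensor} $T$ of a quasimode is defined by
\[ \tr T=\rho,\qquad T_{--}=\beta_-/\lambda . \]

\begin{lemma}\label{stress}
We have $\|\dv T\|_1\ls1$. There is $E\ge0$ with $\|E\|_1+\|E\|_\infty\ls1$ such that, for $h=(\Delta\rho+E)/4\lambda^2$,
\begin{equation}\label{pos}
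\lambda^{-2}|\nabla_-\bu|^2\le\rho+4h,\qquad T\ge-hg,\qquad |T|\le\rho+h .
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta_+=\lambda\rho+\langle\bu,\mathbf F\rangle$ and $Y=\frac\lambda2\nabla\rho+O(|\nabla u||F|)$. By \eqref{cod} and \eqref{div}, $|\dv T|\ls|\nabla u||F|+|u||\nabla F|$. The $L^1$ bound follows from \eqref{bern}.

Identity \eqref{gauss} gives the first inequality in \eqref{pos}, with $E=C(|u|+|F|)(|F|+|\D F|)$. The bounds on $E$ again follow from \eqref{bern}. Finally $|T_{--}|\le\lambda^{-1}|u||\nabla_-\bu|\le\rho+2h$, which gives the other two inequalities.
\end{proof}

Put $Z=1+\|\rho\|_\infty$. The next lemma controls the scales below one wavelength.

\begin{lemma}\label{sub}
For every $z$, with $\ell=\ell(z)$ and any fixed $C$,
\[ \rho(z)\ls1+\int_{D(z,\ell)}\rho\,dA,\qquad \sup_{D(z,\ell)}n\rho\ls\frac Z\ell,\qquad \int_{D(z,C\ell)}\frac{|T|\,n}{|x-z|}\,dx\ls_CZ . \]
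\end{lemma}

\begin{proof}
Dilate so that $\ell=1$. On fixed discs about $z$ we then have $n\gtrsim1$ and $\|n\|_{L^{p_0}(dx)}\ls1$. By \eqref{pos}, $\Delta_0\rho\ge-Cn^2(\rho+1)$. The first estimate is the local maximum principle for this inequality, since $p_0/2>1$.

The functions $\psi^{(j)}=n^{1/2}\D^ju$ satisfy $D_0\psi^{(j)}=n\psi^{(j+1)}$. Their local $L^2(dx)$ norms are $O(Z^{1/2})$, because $|\D^ju|\ls|u|+1$. Each application of interior elliptic regularity and Sobolev embedding lowers the reciprocal of the integrability exponent by $\frac12-\frac1{p_0}$. After finitely many steps, $\psi=\psi^{(0)}$ is $O(Z^{1/2})$ in $W^{1,p_0}\subset L^\infty$. Now $n\rho=|\psi|^2$ and
\[ \beta_-=-in^{-2}(\bar\psi_2\,\partial_-\psi_1-\psi_1\,\partial_-\bar\psi_2). \]
So $n|T|\ls|\psi|^2+|\psi||\partial\psi|$, and H\"older's inequality finishes the proof.
\end{proof}

Let $\chi$ be as in Lemma \ref{geo}(4). Since $\Delta=n^{-2}\Delta_0$, integration by parts gives
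\begin{equation}\label{bump}
n_r(z)\Big|\int\chi h\,n\,dx\Big|\ls1+\sup_{\operatorname{supp}\chi}\rho .
\end{equation}
Call $W$ a \emph{weight at} $(z,R)$ if $|\partial^jW|\ls(R+|x-z|)^{-1-j}$ for $j\le2$. Summing \eqref{bump} over dyadic scales with Lemma \ref{geo}(1), we obtain for such weights
\begin{equation}\label{weight}
\Big|\int Wh\,n\,dx\Big|\ls\frac Z{S(z,R)} .
\end{equation}

\section{Flux and local energy estimates}\label{s4}

To a compactly supported symmetric tensor $T$ we associate its complex \emph{flux form} $\tau=\tau^1+i\tau^2$, where $\tau^j=n(T_{j1}dx_2-T_{j2}dx_1)$. Identifying vectors with complex numbers through the frame, we have
\begin{equation}\label{cons}
d\tau+ia\wedge\tau=(\dv T)\,dA .
\end{equation}
Define
\[ \Lambda=\sup_\gamma\Big|\int_\gamma\tau\Big|,\qquad M(z,R)=\frac1R\int_{D(z,R)}|T|\,n\,dx, \]
where $\gamma$ ranges over all Euclidean segments and $|T|$ is the operator norm. For a stress tensor, $\rho\le2|T|$.

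\begin{proposition}\label{flux}
If $\epsilon=\epsilon(\sigma)$ is small enough, every quasimode satisfies
\[ \|\rho\|_\infty+\Lambda+\sup_z\sup_{R\ge\ell(z)}M(z,R)\ls1 . \]
\end{proposition}

\subsection{Multiplier identities}
Put $B=1+\epsilon\Lambda$, which is finite. Split $a=a_0+a'$ according to \eqref{class}. In polar coordinates about the origin,
\[ a_0=(\kappa(r)-1)\,d\theta,\qquad \kappa(r)=1-\omega_0(D(0,r))/2\pi . \]
The function $\kappa$ is nonincreasing with values in $[\sigma,1]$.

Let $\|X\|_V$ be the supremum of $|X|$ plus the largest total variation of $X$ along a line. Integration by parts along any half-line gives $|\int\bar X\tau|\le\Lambda\|X\|_V$. The integral of $\bar X\,d\theta_z\wedge\tau$ is, up to sign, the integral over $\theta_z$ of such integrals along the half-lines from $z$. Hence \eqref{conn} gives the basic estimate
\begin{equation}\label{light}
\Big|\int\bar X\,a'\wedge\tau\Big|\le\epsilon\Lambda\|X\|_V .
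\end{equation}

Let $(r,\theta)$ be polar coordinates about a point $z$. Along a line, $\theta$ is monotone and $r$ has one minimum. So products of BV functions of $r$ and of $\theta$ have finite $V$-norm, uniformly in $z$. Multiply \eqref{cons} by $\bar X$, integrate, and take the real part. For $X=P(r)e^{i\theta}$ and $X=iQ(r)k(\theta)e^{i\theta}$, with $\|k\|_{C^1}\ls1$, we get
\begin{align}
\int\Big[P'\rho+\Big(\frac{\kappa P}r-P'\Big)T_{\theta\theta}\Big]n\,dx&=O(B\|P\|_{BV})+\mathcal R,\label{I1}\\
\int\Big[\Big(Q'-\frac{\kappa Q}r\Big)k\,T_{r\theta}+\frac{Qk'}r\,T_{\theta\theta}\Big]n\,dx&=O(B\|Q\|_{BV})+\mathcal R.\label{I2}
\end{align}
Here the BV norm includes the supremum, and there are two ways of reading these identities.
\begin{itemize}
\item If $z=0$, then $\kappa$ is as above and $\mathcal R=0$.
\item If $z\ne0$, we take $X$ supported in $r\le|z|/2$, set $\kappa=1$, and treat $a_0$ as an error. Then $|\mathcal R|\ls\|X\|_\infty|z|^{-1}\int_{\operatorname{supp}X}|T|\,n\,dx$.
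\end{itemize}

\subsection{Proof of Proposition \ref{flux}}
\emph{Step 1: local energy.} We claim that, for all $z$ and $R>0$,
\begin{equation}\label{LE}
M(z,R)\ls B+Z/S(z,R).
\end{equation}
Start with $z=0$. Let $m(r)=r^3(R^2+r^2)^{-3/2}$, so that $W=m/r$ is a weight at $(0,R)$. Let $J>0$ solve $rJ'=\kappa J$, and put
\[ P(r)=J(r)\int_r^\infty\frac{m(t)}{J(t)}\,\frac{dt}t . \]
Then $\kappa P/r-P'=W$. For $t\ge r$ we have $r/t\le J(r)/J(t)\le(r/t)^\sigma$, and in particular $0\le P\le1/\sigma$. As $\kappa$ is nonincreasing,
\[ \kappa(r)P(r)\ge J(r)\int_r^\infty m\,d(-1/J)\ge m(r)+r\int_r^\infty m'(t)\frac{dt}t . \]
Thus $P'\ge0$ everywhere, and $P'\gtrsim1/R$ for $r\le2R$. From \eqref{I1} and \eqref{weight},
\begin{equation}\label{mor}
\int\big[P'\rho+W(T_{\theta\theta}+h)\big]n\,dx\ls B+Z/S(z,R).
\end{equation}
Both terms on the left are nonnegative by \eqref{pos}. Integrating $|T|\le\rho+h$ against a cutoff on $D(0,2R)$ and using \eqref{bump} proves \eqref{LE} for $z=0$.

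For $R\ge|z|/8$, use $D(z,R)\subset D(0,9R)$. For $R<|z|/8$, repeat the argument about $z$ with $\kappa=1$, multiplying $P$ by a cutoff that equals $1$ for $r\le|z|/4$. The cutoff term and $\mathcal R$ are $O(M(0,2|z|))$, and $S(0,2|z|)\gtrsim S(z,R)$. We obtain \eqref{mor} over the disc $r\le|z|/4$, and then \eqref{LE}.

\smallskip
\emph{Step 2: the bound $Z\ls B$.} Let $y$ be a maximum point of $\rho$, and dilate so that $\ell(y)=1$. We shall choose a large integer $L$, then a large $R_*$, then a small $\epsilon$.

If $|y|\ge R_*$, put $z=y$ and $\nu=1$. Otherwise put $z=0$ and $\nu=ne^{-\phi'}$, where $\phi'$ is the potential of $\omega'$ with mean zero on $\partial D(y,1)$. In both cases $\nu$ is radial about $z$ and $(r\nu)'=\kappa\nu$. Let $R_0=C(1+|y-z|)$ with $C$ large, and consider radii $R_0\le R\le16^{L}R_0$.

On $D(z,4R)$ the function $\log(n/\nu)$ is bounded below by $-1$ and is as small as we wish in any $L^q(dx)$ with $q<\infty$. This holds once $R_*$ is large and $\epsilon$ is small; in the first case we use $|\partial\phi_0|\le1/|x|$ for the potential $\phi_0$ of $\omega_0$. Its circular means at radius $R$ are also small. Thus $\nu(R)\sim n_R(z)$ and, by Lemma \ref{geo}(3), $\int_{D(z,R)}n|n-\nu|\,dx\le\eta$. Here $\eta>0$ can be prescribed after $L$.

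Let $I(R)=\int_{D(z,R)}\rho\,dA$. Apply \eqref{I1} with $P=r\nu\chi(r/R)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The integrand equals $\kappa\nu\chi\rho+(r/R)\nu\chi'T_{rr}$. In the first case, \eqref{LE} gives $\mathcal R=O(R^2(B+Z)/R_*)$. Therefore
\begin{equation}\label{poh}
I(R)\ls n_R(z)\int_{R\le r\le2R}|T|\,n\,dx+C'B+\eta Z,
\end{equation}
with $C'$ depending on $L$ and $R_*$.

We bound the first term on the right in two ways. By \eqref{LE} it is $O(Z+C'B)$. By \eqref{pos} and \eqref{bump} it is also at most a constant times
\[ \int_{R/2\le r\le3R}\rho\,dA+\sup_{R/2\le r\le3R}\rho+1\ls I(4R)-I(R/4)+1 . \]
The last inequality is Lemma \ref{sub}, since $\ell\le R/4$ on this annulus. Inserting the second bound in \eqref{poh} and filling the hole gives
\[ I(R/4)\le\vartheta I(4R)+C(C'B+\eta Z),\qquad\vartheta=\vartheta(\sigma)<1 . \]
Iterate $L$ times and use the first bound at the largest radius. Since $\rho(y)\ls1+I(R_0)$, we find
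\[ Z\ls(\vartheta^L+L\eta)Z+LC'B . \]
Choosing $L$ and then $\eta$ gives $Z\ls B$. By \eqref{LE}, it follows that $M(z,R)\ls B$ whenever $S(z,R)\gtrsim1$.

\smallskip
\emph{Step 3: averaged fluxes.} We claim that
\begin{equation}\label{avg}
\Big|\int k(\theta_z)\,d\theta_z\wedge\tau\Big|\ls B\|k\|_{C^3}\qquad\text{for all }z .
\end{equation}
Let $\|k\|_{C^3}\le1$. We first insert a cutoff $\chi(r)$, smooth on dyadic scales, of one of two types:
\begin{itemize}
\item $z=0$, and $\chi$ rises from $0$ to $1$ at $r\sim R$, where $S(0,R)\gtrsim1$;
\item $z\ne0$, and $\chi$ rises at $r\sim R=\ell(z)$ and falls back to $0$ at $r\sim|z|$, with support in $r\le|z|/4$.
\end{itemize}
Since $T_{\theta\theta}+h\ge0$, estimates \eqref{mor} and \eqref{weight} give
\begin{equation}\label{thth}
\int W_1T_{\theta\theta}\,n\,dx=O(B)
\end{equation}
for every weight $W_1$ at $(z,R)$ supported in $\operatorname{supp}\chi$.

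Next let $\tilde\kappa(r)$ be a smooth average of $\kappa$ over $[r,2r]$. Then $|r\tilde\kappa'|+|\tilde\kappa-\kappa|\ls\kappa(r)-\kappa(2r)$. For $Q=\chi/\tilde\kappa$ we thus have $Q'-\kappa Q/r=-\chi/r+e(r)$, where
\[ \sum_j2^j\sup_{r\sim2^j}|e|\ls1 . \]
The term $e$ contributes $O(B)$ to \eqref{I2} by Step 2, and the $T_{\theta\theta}$ term is covered by \eqref{thth}. Hence $\int r^{-1}\chi kT_{r\theta}\,n\,dx=O(B)$. Since
\[ d\theta\wedge\tau=r^{-1}e^{i\theta}(T_{r\theta}+iT_{\theta\theta})\,n\,dx, \]
this proves \eqref{avg} with the cutoff $\chi$ inserted.

For general $z$, split the plane with a partition of unity into four regions, some of which may be empty. The region $|x-z|\ls\ell(z)$ is covered by Lemma \ref{sub}. The region $\ell(z)\ls|x-z|\le|z|/4$ has just been treated. The region $|x-z|\sim|z|\gtrsim\ell(z)$ contributes $O(M(z,C|z|))=O(B)$. On $|x|\ge4|z|+\ell(z)$ we replace $k(\theta_z)d\theta_z$ by $k(\theta_0)d\theta_0$ and use a cutoff of the first type. The difference of the two forms is $O(|z|/|x|^2)$, which again contributes $O(B)$.

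\smallskip
\emph{Step 4: fluxes through segments.} Let $\Lambda_0$ be defined like $\Lambda$, using only segments on rays from the origin. Let $\gamma$ be a half-line from $z$ with direction $\theta_*$, and let $0<\vartheta<1$. Put $X=k(\theta_z)$ in the sector $\theta_*<\theta_z<\theta_*+\vartheta$ and $X=0$ elsewhere. Here $k$ decreases smoothly from $1$ to $0$ and is constant near the endpoints. Stokes' formula on the sector and \eqref{cons} give
\[ \int_\gamma\tau=\int k'(\theta_z)\,d\theta_z\wedge\tau-i\int X(a_0+a')\wedge\tau+O(1). \]
We use \eqref{avg} for the first term and \eqref{light} for $a'$. For $a_0$ we argue as in \eqref{light}, noting that $\|X(\kappa-1)\|_V\ls1$ independently of $\vartheta$. The result is
\[ \Big|\int_\gamma\tau\Big|\le C_\vartheta B+C\Theta\Lambda_0, \]
where $\Theta$ is the angle under which the sector is seen from the origin.

If $\gamma$ points radially away from the origin, then $\Theta\le\vartheta$. Every segment is the difference of two half-lines, so a small fixed $\vartheta$ gives $\Lambda_0\ls B$. For general $\gamma$ we use $\Theta\le2\pi$ and get $\Lambda\ls B=1+\epsilon\Lambda$. For small $\epsilon$ this yields $B\ls1$, and the proof is complete. \qed

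\subsection{A Hardy inequality}
Let $|a|=n^{-1}|\partial\phi|$ be the length of $a$ in the metric $g$.

\begin{corollary}\label{hardy}
Every quasimode satisfies $\int(|a|^2+K)\rho\,dA\ls1$.
\end{corollary}

\begin{proof}
The term with $K$ is at most $2\pi\|\rho\|_\infty$. The other term equals $\int|\partial\phi|^2\rho\,dx$. Cover the plane by discs $D_j=D(z_j,\ell(z_j))$ whose doubles have bounded overlap. On $D_j$ write $\phi=G_j+H_j$, where $G_j\ge0$ is the Green potential in $4D_j$ of $\omega|_{2D_j}$. On $D_j$ we then have
\[ |\partial H_j(x)|\ls\int\frac{d\omega(z)}{\ell(z)+|x-z|},\qquad e^{H_j}\sim\frac1{\ell(z_j)} . \]
Lemma \ref{sub} gives $\rho\ls e^{-G_j}$ on $D_j$, and
\[ \int_{4D_j}e^{-G_j}|\partial G_j|^2dx=\int_{2D_j}(1-e^{-G_j})\,d\omega\le\omega(2D_j). \]
This is summable in $j$. By Proposition \ref{flux} and Lemma \ref{geo}(2),
\begin{equation}\label{morrey}
r^{-2}\int_{D(z,r)}\rho\,dx\ls1/S(z,r)\qquad\text{for all }z\text{ and }r>0 .
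\end{equation}
Hence $\int(\ell(z)+|x-z|)^{-2}\rho\,dx\ls1$ for each $z$. The terms $H_j$ are then controlled by the Cauchy--Schwarz inequality in $\omega$.
\end{proof}

\section{Bilinear estimates}\label{s5}

\subsection{A covariant div--curl lemma}

\begin{lemma}\label{dc}
Every smooth, compactly supported symmetric tensor $T$ satisfies
\[ \Big|\int\det T\,dA\Big|\ls\Lambda\,(\Lambda+\|\dv T\|_1). \]
\end{lemma}

\begin{proof}
Let $T$ be supported in $|x_1|<N$, and put $\vartheta=\int_{-N}^{x_1}a_1\,dx_1'$. By \eqref{conn}, the integral of $|a|\,n$ restricted to the tangential component along any line is at most $\pi$. So $\vartheta$ has variation at most $\pi$ on horizontal lines. Moreover $a-d\vartheta=b\,dx_2$, where
\[ b=a_2(-N,x_2)-\int_{-N}^{x_1}\omega(x_1',x_2)\,dx_1',\qquad\int\|b(\cdot,x_2)\|_{BV}\,dx_2\ls1 . \]
Write $e^{i\vartheta}\tau=\xi\,dx_1+\eta\,dx_2$. Then \eqref{cons} reads $\partial_1\eta-\partial_2\xi=ib\xi+f$, with $\int|f|\,dx=\|\dv T\|_1$. Set
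\[ \Pi=\int_{-N}^{x_1}\xi\,dx_1',\qquad G=\int_{-N}^{x_1}(ib\xi+f)\,dx_1' . \]
Then $\eta=\partial_2\Pi+G$. We have $|\Pi|\ls\Lambda$, and integration by parts gives $\int|G(N,x_2)|\,dx_2\ls\Lambda+\|\dv T\|_1$.

Now $\det T\,dA=\tau^1\wedge\tau^2=\im(\bar\xi\eta)\,dx$. Integrate by parts over the strip $|x_1|<N$, using that $\partial_2\Pi=-G$ on $x_1=N$. This gives
\[ \int\det T\,dA=\frac12\im\int(\bar\Pi G)(N,x_2)\,dx_2-\frac12\int b\,\partial_1|\Pi|^2dx-\im\int\bar\Pi f\,dx . \]
Moving the derivative onto $b$ bounds the middle term by $C\Lambda^2$, and the lemma follows.
\end{proof}

\subsection{The null form}

\begin{proposition}\label{bil}
Let $u,v$ be quasimodes of the same width and of energies $\lambda,\mu\in[1,2]$. Then $\|\nabla|u|^2\|_2+\|\N(u,v)\|_2\ls1$.
\end{proposition}

\begin{proof}
Primes denote the quantities attached to $v$. Put $A=\lambda^{-1}\nabla_-\bu$, $A'=\mu^{-1}\nabla_-\bv$ and $\N_0=A\otimes\tilde v-\tilde u\otimes A'$. Then
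\[ |\N(u,v)-\lambda\mu\N_0|\ls|\nabla u||F'|+|F||\nabla v|, \]
which is $O(1)$ in $L^2$ by \eqref{bern}. Since $\langle A,\tilde u\rangle=T_{--}$, expanding the square gives
\[ |\N_0|^2=\rho'|A|^2+\rho|A'|^2-2\re\big(T_{--}\overline{T'_{--}}\big). \]
On the other hand,
\[ \rho\rho'-\re\big(T_{--}\overline{T'_{--}}\big)=2\big(\det(T+T')-\det T-\det T'\big). \]
The integral of this expression is $O(1)$ by Lemma \ref{dc} and Proposition \ref{flux}. We insert $|A|^2\le\rho+4h$ and $|A'|^2\le\rho'+4h'$, and recall that $\rho,\rho'$ are bounded. This yields
\[ \int|\N_0|^2dA+(\lambda^{-2}+\mu^{-2})\int\nabla\rho\cdot\nabla\rho'\,dA\le C . \]
Taking $v=u$ bounds $\|\nabla\rho\|_2$, and the general case follows.
\end{proof}

\begin{corollary}\label{time}
Let $f,f'$ have spectrum in $[1,2]$ and $L^2$ norm at most $1$. Then $U=e^{-it\D}f$ and $V=e^{-it\D}f'$ satisfy
\[ \int_\R\Big(\|\N(U,V)\|_2^2+\|(|a|^2+K)^{1/2}U\|_2^2\Big)dt\ls1 . \]
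\end{corollary}

\begin{proof}
Split $f=\sum f_k$ and $f'=\sum f'_l$ according to consecutive spectral intervals of length $\delta$, with left endpoints $\lambda_k$. For every $t$, Proposition \ref{bil} gives
\[ \|\N(U_k,V_l)\|_2\ls\delta\|f_k\|_2\|f'_l\|_2 . \]
Each entry of $\N(U_k,V_l)$ has time frequency within $2\delta$ of $\pm(\lambda_k\pm\lambda_l)$, with signs that depend only on the entry. Group the terms according to $k\pm l$. There are $O(1/\delta)$ groups, and each has norm $O(\delta)$ by the Cauchy--Schwarz inequality.

Multiply by $\chi(\delta t)$, where $\chi$ is Schwartz, $|\chi|\ge1$ on $[-1,1]$ and $\hat\chi$ has compact support. The groups are then almost orthogonal in $L^2_{t,x}$. So the integral over $|t|\le1/\delta$ is $O(\delta^{-1}\cdot\delta^{-1}\cdot\delta^2)$. In the same way, Corollary \ref{hardy} bounds the second term by $C\delta^{-1}\sum_k\delta\|f_k\|_2^2$. Let $\delta\to0$.
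\end{proof}

\subsection{Proof of Theorem \ref{spec}}
We use Hedberg's argument \cite{He}. For a quasimode, let $\mathfrak m$ be the maximal function of $|\nabla\rho|$ over centered Euclidean discs, with respect to $dA$. It satisfies $\|\mathfrak m\|_2\ls1$ by the Besicovitch covering theorem and Proposition \ref{bil}. Lemma \ref{geo} gives
\[ r^{-1}\int_{D(x,r)}|\partial\rho|\,dy\ls S(x,r)\,\mathfrak m(x). \]
Poincar\'e's inequality on the discs $D(x,2^{-j}r)$ and \eqref{morrey} then yield
\[ \rho(x)\ls S(x,r)\,\mathfrak m(x)+1/S(x,r). \]
Optimizing in $r$ gives $\rho^2\ls\mathfrak m$, so that $\|u\|_8\ls1$. We also know that $\|u\|_\infty\ls1$.

This proves the estimate for positive spectrum and $\lambda\sim1$. The matrix $\operatorname{diag}(1,-1)$ anticommutes with $\D$, and a change of $c$ rescales $\D$, so the general case follows. It passes to rough $\omega$ through continuous spectral cutoffs. Finally, the case $q=\infty$ shows that every $f\in L^1\cap L^2$ has absolutely continuous spectral measure away from $0$, and $\ker\D=\{0\}$. \qed

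\section{Strichartz estimates}\label{s6}

\subsection{Proof of Theorem \ref{main}}\label{s61}
The main point is an inequality at fixed time. If the null form is small, a wave is nearly constant along straight fronts, and it cannot be large without having large $L^2$ norm. For $U$ with spectrum in $[1,2]$, put $U^\mu=e^{-\mu\D}U$ and
\[ \E(U)=\|\N(U,U)\|_2+\|\N(\D U,U)\|_2+\int_0^\infty\|\N(U^\mu,U^\mu)\|_2\,d\mu+\|(|a|^2+K)^{1/2}U\|_2 . \]

\begin{lemma}\label{fixed}
Let $\|U\|_2\le1$ and $\alpha=\|U\|_\infty$. If $\|\D^jU-U\|_\infty\le\alpha/100$ for $j=1,2$, then $\alpha^3\ls\E(U)$.
\end{lemma}

\begin{proof}
Since $\alpha\ls1$, we may assume $\E=\E(U)\le1$ and $\alpha>0$. Put $u=U/\alpha$, $w=\D u$ and $\rho=|u|^2$. By \eqref{bern} and density, $u$ tends to zero at infinity. So $\Omega=\{\rho\ge\frac14\}$ is compact, and $\rho(z)=1$ at some point $z$. Define
\begin{align*}
m&=\mathbf 1_\Omega\,(1+|a|+|\nabla u|+|\nabla w|+|\nabla\D w|),\\
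N&=|\N(u,u)|+|\N(w,u)|+\int_0^\infty|\N(u^\mu,u^\mu)|\,d\mu,\\
\mathcal I&=\int(mN+m|a|+K\rho)\,dA .
\end{align*}
We have $\|a\|_{L^2(\Omega)}\ls\E/\alpha$, $\|m\|_2\ls1/\alpha$ and $\|N\|_2\le\E/\alpha^2$. Hence $\mathcal I\ls\E/\alpha^3$, and it suffices to prove $\mathcal I\gtrsim1$.

On $\Omega$ both $|w|$ and $|\beta_+|$ are comparable to $1$. There we put
\[ \zeta=\beta_-/\beta_+,\qquad L=\nabla_--\zeta\nabla_+, \]
so that $|\zeta|\ls m$. The vector $\beta_+L\bv$ is the contraction of $\N(v,u)$ with $\tilde u$ in its second index. Thus, for $v=u$ and $v=w$,
\begin{equation}\label{L}
L\bv=O(N),\qquad L\bar\bv=(1-|\zeta|^2)\overline{\nabla_+\bv}-\zeta\,\overline{L\bv}=(1-|\zeta|^2)\overline{\nabla_+\bv}+O(mN).
\end{equation}
Call $\Phi$ \emph{admissible} if it is smooth and supported in $\Omega$, with $|\Phi|\ls1$ and $|\nabla\Phi|\ls m$.

\smallskip
\emph{Step 1.} We show that every admissible scalar function satisfies
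\begin{equation}\label{weak}
\Big|\int\Phi\,(1-|\zeta|^2)\,dA\Big|\ls\mathcal I .
\end{equation}
Since $|\nabla_+\bu|=|w|$, the first part of \eqref{L} gives
\[ (1-|\zeta|^2)|w|^2=|w|^2-|\nabla_-\bu|^2+O(mN). \]
Let $Y^\mu=\re\langle\nabla u^\mu,\D u^\mu\rangle$. By the Lichnerowicz formula,
\[ \dv Y^\mu=-\tfrac12\,\partial_\mu\big(|\nabla u^\mu|^2-|\D u^\mu|^2+\tfrac K2|u^\mu|^2\big). \]
Integrating in $\mu$, we obtain
\[ |\nabla_-\bu|^2-|w|^2=4\dv\int_0^\infty Y^\mu\,d\mu-K\rho . \]
The vector field here is $O(N)$ by \eqref{cod}. As $\Phi/|w|^2$ is admissible, integration by parts proves \eqref{weak}.

\smallskip
\emph{Step 2.} Let $\chi=\chi(\rho)\in[0,1]$ be smooth, vanish for $\rho\le\frac13$ and equal $1$ for $\rho\ge\frac12$. Define a symmetric tensor by
\[ \tr\Xi=\chi,\qquad \Xi_{--}=-\chi\zeta . \]
With $G=\chi/\beta_+$, identities \eqref{div} and \eqref{cod} give
\[ 2\big((\dv\Xi)_1-i(\dv\Xi)_2\big)=\nabla_-(G\beta_+)-\nabla_+(G\beta_-)=\beta_+LG+O(mN). \]
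Now $G$ is a smooth function of $\rho=\langle\bu,\bu\rangle$ and $\beta_+=\langle\bu,\bw\rangle$. Also $\nabla_+\bu=\tilde w$ and $\nabla_+\bw=\widetilde{\D w}$ are bounded, with gradients $O(m)$ on $\Omega$. By \eqref{L} and the chain rule,
\begin{equation}\label{divXi}
\dv\Xi=(1-|\zeta|^2)\Psi+O(mN)
\end{equation}
for an admissible vector field $\Psi$.

\smallskip
\emph{Step 3.} Let $\ell=\ell(z)$ and $f(x)=(\ell^2+|x-z|^2)^{1/2}$. Let $X$ be the vector field with frame components $\partial f$, and let $H=\partial^2f\ge0$. Then $\nabla X=n^{-1}H+O(|a|)$. By \eqref{nl}, both $\Psi\cdot X$ and $\chi n^{-1}\tr H$ are admissible. Testing \eqref{divXi} with $X$ and using \eqref{weak}, we get
\[ \int n^{-1}\,\Xi:H\,dA=O(\mathcal I). \]
By \eqref{weak} again, the same is true with $\Xi$ replaced by $\Xi'=\Xi-\frac\chi4(1-|\zeta|^2)g$. The eigenvalues of $\Xi'$ are $\frac\chi4(1\pm|\zeta|)^2$, so $\Xi'\ge0$ and $\tr\Xi'\ge\chi/2$. On $D(z,\ell)$ we have $H\gtrsim1/\ell$ and $n\gtrsim1/\ell$. Consequently
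\[ \ell^{-2}\,\big|\{\rho\ge\tfrac12\}\cap D(z,\ell)\big|\ls\mathcal I, \]
where $|\cdot|$ is Lebesgue measure.

It remains to bound the left side from below. By \eqref{gauss}, $\Delta_0\rho\ge-3n^2$. Green's formula and Lemma \ref{geo}(3) show that the mean of $\rho$ on $D(z,r)$ is at least $1-CS(z,r)^2$. This exceeds $\frac34$ when $r$ is a small fixed multiple of $\ell$. Since $\rho\le1$, we have $\rho\ge\frac12$ on at least half of that disc.
\end{proof}

We can now prove the theorem. Let $I$ be a bounded interval and $\eta=10^{-3}$. Let $C_I$ be the best constant in
\[ \|e^{-it\D}f\|_{L^6(I;L^\infty)}\le C_I\|f\|_2 \]
for $f$ with spectrum in $[1,1+\eta]$. It is finite by \eqref{bern}. For $\|f\|_2=1$ and $U=e^{-it\D}f$, Lemma \ref{fixed} gives at every time
\[ \|U(t)\|_\infty\le C\,\E(U(t))^{1/3}+100\sum_{j=1,2}\|(\D^j-1)U(t)\|_\infty . \]
We have $\int\E(U(t))^2dt\ls1$ by Corollary \ref{time}, Minkowski's inequality and $\|e^{-\mu\D}f\|_2\le e^{-\mu}$. Taking $L^6(I)$ norms, we find $C_I\le C+400\eta\,C_I$. Hence $C_I\ls1$, uniformly in $I$.

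Scaling and the symmetry $\operatorname{diag}(1,-1)$ now give \eqref{stri} for $(p,q)=(6,\infty)$. The pairs $(\infty,2)$ and $(\infty,\infty)$ follow from unitarity and \eqref{bern}. H\"older's inequality fills in the triangle \eqref{range}. Estimate \eqref{stri2} follows from \eqref{LP} and Minkowski's inequality.

The constants are uniform, so both estimates pass to rough $\omega$ as explained in Section \ref{s2}. For \eqref{stri2}, one first inserts a continuous spectral cutoff with compact support in $\R\setminus\{0\}$. \qed

\subsection{Proof of Theorem \ref{sharp}}
The points $(1/p,1/q)$ for which \eqref{stri} holds form a convex set containing the triangle \eqref{range}. If this set is larger than the triangle, it contains a rational point with
\[ \frac2p+\frac1q<\frac12<\frac3p+\frac1q . \]
It therefore suffices to treat one such pair, for which $0<s<1$.

Let $C(\omega)\in(0,\infty]$ be the best constant in \eqref{stri}. It does not depend on $c$, and it is invariant under translations and dilations of $\omega$. By Proposition \ref{sa} it is lower semicontinuous under $L^1_{loc}$ convergence of the potentials. Summing over dyadic frequencies gives
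\begin{equation}\label{mult}
\|e^{-it\D}f\|_{L^pL^q}\ls C(\omega)\,\|f\|_2^{1-s}\|\D f\|_2^s .
\end{equation}

\emph{Step 1: a waveguide.} We show that $C(\omega)$ is unbounded on smooth, compactly supported measures of arbitrarily small mass.

Fix $\chi\in C_c^\infty(D(0,3))$ with $0\le\chi\le1$ and $\chi=1$ on $D(0,2)$. Fix a smooth radial $\Phi$ that vanishes on $D(0,1)$, such that $\Delta_0\Phi\ge0$ is supported in $D(0,4)$ and equals $1$ for $2\le|x|\le3$.

Let $\delta,\gamma>0$ be small and $k$ large, and put $d=k^{-1/2+\gamma}$, $L=\delta/d$. Let $\phi_*(x_1)$ be smooth and concave, equal to $\log\sech x_1$ for $|x_1|\le d$, with $|\phi_*'|\le2d$. Define
\[ \phi(x)=\chi(x/L)\,\phi_*(x_1)-C_0\delta\,\Phi(x/L). \]
The terms of $\Delta_0\phi$ containing derivatives of $\chi$ are $O(\delta/L^2)$ and are supported in $2L\le|x|\le3L$. So, for a large absolute constant $C_0$, the measure $\omega=-\Delta_0\phi$ is nonnegative. It has compact support and mass $O(\delta)$, and $\phi$ has the form \eqref{metric}.

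On $D(0,L)\cap\{|x_1|\le d\}$ we have $n=\sech x_1$, so the surface is locally a unit sphere there. For every $\lambda$, the function
\[ \psi_\lambda=e^{i(\lambda-1/2)x_2}(\sech x_1)^\lambda\,(e^{-x_1/2},\,ie^{x_1/2}) \]
satisfies $D_0\psi_\lambda=\lambda n\psi_\lambda$ in this region, as one checks from $1\pm\tanh x_1=ne^{\pm x_1}$. Take a nonzero $b\ge0$ in $C_c^\infty(1,2)$ and put $\check b(\zeta)=\int b(\mu)e^{i\mu\zeta}d\mu$. Superposing the waves $e^{-it\lambda}\psi_\lambda$, we see that
\[ u=n^{-1/2}e^{-ix_2/2}\,(e^{-x_1/2},\,ie^{x_1/2})\;\check b\big(k(x_2-t)+ik\log\cosh x_1\big) \]
solves $i\partial_tu=\D u$ in the same region.

The function $\check b$ and its derivatives decay rapidly in the closed upper half-plane. Hence cutting $u$ off smoothly to $|x_1|\le d$, $|x_2-t|\le1$ produces an error that is $O(k^{-\infty})$ in the graph norm of $\D$, for $0\le t\le L/2$. The truncated wave satisfies
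\[ \|u(0)\|_2\ls k^{-3/4},\qquad\|\D u(0)\|_2\ls k^{1/4},\qquad\|u\|_{L^p(0,L/2;L^q)}\gtrsim L^{1/p}k^{-3/(2q)} . \]
Duhamel's formula and \eqref{mult} give
\[ C(\omega)\gtrsim\delta^{1/p}\,k^{\frac12\left(\frac3p+\frac1q-\frac12\right)-\frac\gamma p} . \]
For small $\gamma$ this tends to infinity with $k$.

\smallskip
\emph{Step 2: genericity.} The sets $\{\omega':C(\omega_0+\omega')\le N\}$ are closed, by lower semicontinuity. By Baire's theorem it suffices to show that they have empty interior.

Given $\omega'$ and $\delta\in(0,1)$, choose a point $x_0$ that is not an atom of $\omega_0+\omega'$. By Step 1, choose $\omega^*$ of mass at most $\delta\epsilon$ with $C(\omega^*)>N$. Let $\omega'_r$ be $(1-\delta)\omega'$ plus the image of $\omega^*$ under $x\mapsto x_0+rx$. This measure has mass at most $\epsilon$ and lies within $2\delta\epsilon$ of $\omega'$.

Under the inverse map, $\omega_0+\omega'_r$ becomes $\omega^*+\mu_r$, where $\mu_r$ has bounded mass and tends to zero on compact sets as $r\to0$. With the normalization \eqref{metric} and $c=0$, the potential of $\mu_r$ tends to zero in $L^1_{loc}$. Hence $C(\omega_0+\omega'_r)>N$ for small $r$. \qed

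\subsection{Proof of Corollary \ref{local}}
We may assume $\omega\ne0$. Choose $\sigma$ with $\omega(\R^2)\le2\pi(1-\sigma)$, and let $\chi,\Phi$ be as in Step 1 above. We claim that near each point of $\R^2\cup\{\infty\}$, $\phi$ coincides with a potential $\tilde\phi$ to which Theorem \ref{main} applies, after a translation.

For a finite point, say $0$, take a disc $D$ about it with $\omega(D\setminus\{0\})\le\epsilon/2$. Write $\phi=\phi_1+H$, where $\phi_1$ is a potential of $\omega|_D$ and $H$ is harmonic in $D$ with $H(0)=0$. For a large $C$ and all small $r$, the function
\[ \tilde\phi=\phi_1+\chi(x/r)H-Cr\,\Phi(x/r) \]
adds to $\omega|_D$ a nonnegative measure of mass $O(r)$. It equals $\phi$ on $D(0,r)$.

At infinity, take a disc $D$ about $0$ with $\omega(D)>0$ and $\omega(\R^2\setminus D)\le\epsilon/2$. Let $\phi_1$ be a potential of $\omega|_{\R^2\setminus D}+\omega(D)\delta_0$, normalized so that $H=\phi-\phi_1=O(1/|x|)$. Subtract from $\Phi$ a function $c_1\log|x|+c_2$ to obtain $\Phi_1$ vanishing for $|x|\ge4$. For large $R$ put
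\[ \tilde\phi=\phi_1+(1-\chi(x/R))H-CR^{-1}\Phi_1(x/R). \]
This moves a mass $O(1/R)$ from the atom at the origin to an annulus, and $\tilde\phi=\phi$ for $|x|\ge4R$. The claim is proved.

Split the plane into finitely many sets whose closures in $\R^2\cup\{\infty\}$ lie in such neighborhoods. For a scalar function $\eta$ we have $|[\D,\eta]|=n^{-1}|\partial\eta|$. So the energy inequality shows that the propagation speed in $x$ is at most $n^{-1}\ls1+|x|$. Hence there is $t_0>0$ such that, for data supported in one of these sets, $e^{-it\D}$ agrees with the corresponding $e^{-it\tilde\D}$ for $|t|\le2t_0$.

Let $\Theta$ be a Schwartz function with $\hat\Theta$ supported in $[-1,1]$ and with no zeros on the support of $\varphi(|\cdot|)$. The pair $(\infty,2)$ is trivial, and $s>0$ for all other pairs. By dyadic summation, Theorem \ref{main} holds for $\tilde\D$ with $\Theta(\tilde\D/\lambda)$ in place of $\varphi(|\tilde\D|/\lambda)$. For $\lambda\ge1/t_0$ and $|t|\le t_0$, the operator $e^{-it\D}\Theta(\D/\lambda)$ involves the flow only up to time $2t_0$. It therefore obeys the same estimate, and this gives \eqref{stri} on $[0,t_0]$. Unitarity extends the estimate to $[0,1]$. For $\lambda\le1/t_0$ it follows from the Bernstein bound stated after \eqref{bern}. \qed

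\end{document}
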